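# Proximity in Symmetric Spaces: Tree Covers with Optimal Stretch and Nearest Neighbors of Positive Definite Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in a metric space, a tree cover is a family of trees that never underestimate a distance and that approximate each distance in at least one tree. In Euclidean and hyperbolic spaces of fixed dimension, $O(1)$ trees achieve stretch $1+\varepsilon$.

We determine the optimal stretch for every symmetric space of nonpositive curvature. If the non-Euclidean part has rank at least two, it is exactly $\kappa=1/\sin(\pi/2h)$, where $h$ is the largest Coxeter number of an irreducible factor. That is, $O(1)$ trees achieve stretch $\kappa+\varepsilon$, and stretch $\kappa-\varepsilon$ requires $n^{\Omega(1)}$ trees. We also show that near-linear Steiner $(1+\varepsilon)$-spanners exist for all $\varepsilon$ only in rank at most one.

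For $k\times k$ positive definite matrices, $k\ge3$, with the affine-invariant metric we have $h=k$. Here we give a $(\kappa+\varepsilon)$-approximate nearest-neighbor structure with $O(n\log n)$ size and $O(\log n)$ query time, independent of spread and condition numbers. For $k=3$ the factor is $2+\varepsilon$, and factor $2-\varepsilon$ is as hard as Hopcroft's problem.

The key ingredients are a splitting of geodesics into an upward and a downward part, and dense coset graphs in which every walk of $h$ steps without backtracking ends in an antipodal point.

## 1 Introduction

Spanners, tree covers and approximate nearest-neighbor (ANN) structures are the basic tools for proximity problems. In fixed dimension they achieve factor $1+\varepsilon$ with linear size in Euclidean spaces [2, 3], doubling spaces [5, 16] and hyperbolic spaces [17, 18].

Much less is known when the curvature varies. The main example is the space $\mathcal P_k$ of $k\times k$ positive definite matrices with the affine-invariant metric
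$$d(P,P')=\Big(\sum\nolimits_i\log^2\lambda_i(P^{-1}P')\Big)^{1/2},$$
where the $\lambda_i$ are the eigenvalues. It contains both flat and hyperbolic planes, so it is neither Gromov-hyperbolic nor doubling. Fletcher, Moeller, Phillips and Venkatasubramanian [14] call for geometric algorithms in $\mathcal P_k$ and identify its variable curvature as the obstacle.

Kisfaludi-Bak and van Wordragen [18, Question 1] ask for the optimal trade-off between stretch and size of Steiner spanners in non-Euclidean spaces, and nearly settle it for constant curvature. To our knowledge, it was open whether the $(1+\varepsilon)$-results extend to symmetric spaces of higher rank, such as $\mathcal P_k$, and which factor is attainable otherwise.

**Importance of tree covers and of $\mathcal P_k$.** We mention two reasons to study this question.

(i) **Tree covers yield other structures.** A weighted graph $H$ containing a set $S$ of sites is a *Steiner $t$-spanner* if $d\le d_H\le t\,d$ on $S$. A *tree cover with stretch $t$* is a family of weighted trees containing $S$, such that $d\le d_T$ on $S$ for every tree $T$, and each pair has $d_T\le t\,d$ in some tree.

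A *hub labeling with stretch $t$* gives each site $x$ a set of hubs $z$ with values $\tilde d(x,z)$. For any two sites $x,y$, the minimum of $\tilde d(x,z)+\tilde d(y,z)$ over common hubs must lie between $d(x,y)$ and $t\,d(x,y)$. By centroid decomposition, $\tau$ trees yield $O(\tau\log n)$ hubs per site.

Our upper bounds use Steiner points of the ambient space and true edge lengths. Our lower bounds allow arbitrary Steiner vertices and nonnegative weights.

(ii) **Matrices are common data.** Diffusion tensors are points of $\mathcal P_3$ [14]. Similarity search among covariance matrices is a standard task in computer vision [11].

Throughout, the space and $\varepsilon\in(0,1)$ are fixed, and $O$-notation hides their influence.

**Contribution and Paper Organization.** Let $X$ be a simply connected symmetric space of nonpositive curvature whose non-Euclidean part has rank $r\ge1$. Let $h$ be the largest Coxeter number of its irreducible factors, and put
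$$\kappa=1\ \text{ if } r=1,\qquad \kappa=\frac1{\sin(\pi/2h)}\ \text{ if } r\ge2 .$$
For $\mathcal P_k$ we have $r=k-1$ and $h=k$. Thus $\kappa=2$ for $\mathcal P_3$, and $\kappa\sim2k/\pi$ for large $k$. A product of two or more hyperbolic spaces has $h=2$ and $\kappa=\sqrt2$.

In Section 3, we cover any $n$ points of $X$ by $O(1)$ trees with stretch $\kappa+\varepsilon$.

In Section 4, we prove that $\kappa$ is optimal for tree covers and hub labelings. Section 4.1 treats unrestricted Steiner spanners. For $r\ge2$, stretch below $\sqrt2$ requires $\Omega(n^{4/3})$ edges, and for $h\le3$ this holds for every stretch below $\kappa$.

In Section 5, we give the ANN structure for $\mathcal P_k$ and the reduction from Hopcroft's problem.

For $h\ge4$, we do not determine the optimal stretch of unrestricted Steiner spanners. For $k\ge4$, our ANN hardness beyond factor $2$ holds only for bucket schemes (Corollary 9). Table 1 gives an overview, and Appendix A discusses related work.

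| Space | Structure | Factor | Size | Query |
|---|---|---|---|---|
| doubling [5, 16], $\mathbb H^d$ [17, 18] | tree cover | $1+\varepsilon$ | $O(1)$ trees | |
| | ANN | $1+\varepsilon$ | $O(n)$ | $O(\log n)$ |
| Gromov-hyperbolic, locally doubling [20] | ANN | additive $O(1)$ | $O(n^2)$ | $O(\log^2n)$ |
| symmetric, $r\ge2$ (new) | tree cover | $\kappa+\varepsilon$ | $O(1)$ trees | |
| | tree cover | $\kappa-\varepsilon$ | $n^{\Omega(1)}$ trees needed | |
| $\mathcal P_k$ (new) | ANN | $\kappa+\varepsilon$ | $O(n\log n)$ | $O(\log n)$ |
| $\mathcal P_k$, $k\ge3$ (new) | Steiner spanner | $2-\varepsilon$ | $\Omega(n^{4/3})$ | |
| | ANN | $2-\varepsilon$ | Hopcroft-hard | |

**Table 1.** Known and new bounds.

## 2 Preliminaries

We recall the Iwasawa coordinates of $X$ (see [12, 19]). There is a Euclidean space $\mathfrak a$, which includes the Euclidean factor of $X$, and a finite set of linear forms on $\mathfrak a$, the *positive roots*. Each is a nonnegative integer combination of the linearly independent *simple roots* $\alpha_1,\dots,\alpha_r$. There is also a nilpotent group $N$ whose Lie algebra is the sum of the positive root spaces $\mathfrak g_\alpha$.

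Fix a base point $o$. Every point of $X$ is uniquely $(U,a):=Ue^a\cdot o$ with $U\in N$ and *height* $a\in\mathfrak a$. Writing $U^{-1}dU=\sum_\alpha\theta_\alpha$ with $\theta_\alpha\in\mathfrak g_\alpha$, the metric is
$$ds^2=|da|^2+\sum\nolimits_\alpha e^{-2\alpha(a)}\|\theta_\alpha\|^2. \tag{1}$$

In $\mathcal P_k$, the matrix $U$ is upper unitriangular, $a$ is diagonal, and $(U,a)$ is the matrix $Ue^{2a}U^T$. The positive roots are $a_i-a_j$ for $i<j$. Formula (1) holds with $|a|=2\|a\|_2$ and $\|\theta_{ij}\|^2=2\theta_{ij}^2$.

For $\lambda\in\mathfrak a$, let $d_\lambda$ be the distance on $N$ defined by the sum in (1) with $a=\lambda$. It is left-invariant, and $d_\lambda(U,V)=d_0(e^{-\lambda}Ue^\lambda,e^{-\lambda}Ve^\lambda)$. By (1),
$$|a-b|\le d\big((U,a),(V,b)\big)\le|\lambda-a|+d_\lambda(U,V)+|\lambda-b|. \tag{2}$$

### 2.1 Dominant Vectors and the Coxeter Number

A vector $v\in\mathfrak a$ is *dominant* if $\alpha_i(v)\ge0$ for all $i$. Let $\nu_i$ be the unit vector in the direction of $\alpha_i$, and let $M=(\langle\nu_i,\nu_j\rangle)$ be the Gram matrix. For $y\in\mathbb R^r$, let $[y]$ be the vector in the span of the $\nu_i$ with $\langle\nu_i,[y]\rangle=y_i$ for all $i$. Then $|[y]|^2=y^TM^{-1}y$.

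We use three classical facts [8, Ch. V], [25].

- The indices split into classes $I_0,I_1$ such that the $\nu_i$ within a class are pairwise orthogonal.
- All eigenvalues of $M$ lie in $[1-\cos\frac\pi h,\ 1+\cos\frac\pi h]$.
- If the root system is irreducible, then $1-\cos\frac\pi h$ is an eigenvalue with a positive eigenvector.

## 3 Tree Covers with Stretch $\kappa+\varepsilon$

Moving in a dominant direction contracts all terms of the sum in (1). So two points can meet by both moving upward. The next lemma bounds the detour.

**Lemma 1 (Splitting).** *Every $v\in\mathfrak a$ is a difference $u-w$ of dominant vectors with $|u|+|w|\le\kappa|v|$, where $u$ and $w$ depend measurably on $v$.*

*Proof.* For $r=1$, one of $v$ and $-v$ is dominant. For $r\ge2$, write $v=[x]+v_0$ with $v_0$ orthogonal to all $\nu_i$. Let $x^+,x^-\ge0$ be the positive and negative parts of $x$. Put $u=[x^+]+v_0/2$ and $w=[x^-]-v_0/2$. The vector $x^++x^-$ has the same Euclidean norm as $x$, so
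$$|u+w|^2\le\frac{\|x\|_2^2}{1-\cos\frac\pi h}\le\frac{1+\cos\frac\pi h}{1-\cos\frac\pi h}\,|[x]|^2\le\cot^2\!\Big(\frac\pi{2h}\Big)|v|^2 .$$
Hence $(|u|+|w|)^2\le2|u|^2+2|w|^2=|u+w|^2+|u-w|^2\le\kappa^2|v|^2$. ∎

The following is immediate from (1).

**Observation 2.** *Let a curve $(U(t),a(t))$ of length $L$ join $(U,a)$ to $(V,b)$. If $\alpha_i(\lambda-a(t))\ge s\ge0$ for all $i$ and $t$, then $d_\lambda(U,V)\le e^{-s}L$.*

**Lemma 3 (Meeting height).** *Let $(U(t),a(t))$, $t\in[0,L]$, be the unit-speed geodesic from $(U,a)$ to $(V,b)$. There is a height $\mu$ such that $\mu-a(t)$ is dominant for all $t$, and $|\mu-a|+|\mu-b|\le\kappa L$.*

*Proof.* Split $a'(t)=u(t)-w(t)$ by Lemma 1, and put $\mu=a+\int_0^Lu=b+\int_0^Lw$. Then $\mu-a(t)=\int_t^Lu+\int_0^tw$ is dominant. Moreover, $|\mu-a|+|\mu-b|\le\kappa\int_0^L|a'|\le\kappa L$. ∎

Next we discretize the meeting points. Let $B=\kappa+2$.

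**Lemma 4 (Clusters).** *There is a constant $c>0$ such that, for every $R>0$, there is a family of subsets of $X$, called clusters, with these properties. Each cluster has a center $z\in X$ and one of $O(1)$ colors, and*

*(a) all points of a cluster are within distance $BR$ of its center;*

*(b) distinct clusters of the same color are at distance at least $cR$;*

*(c) any $p,q$ with $d(p,q)\le R$ lie in a common cluster whose center satisfies $d(p,z)+d(z,q)\le\kappa\,d(p,q)+\varepsilon R$.*

*Proof.* Fix $\omega\in\mathfrak a$ with $\alpha_i(\omega)=1$ for all $i$. Let $A\ge1$ bound the norms of the $\alpha_i$. Fix a uniformly discrete set $\Gamma\subset N$ such that every point of $N$ is within $d_0$-distance $c_0$ of $\Gamma$. Put
$$\sigma=\frac{\varepsilon R}{4(2|\omega|+1)} .$$
Choose a constant $R_0$ such that $Re^{-\sigma/2}\le1$ and $2c_0+1\le\varepsilon R/2$ whenever $R\ge R_0$.

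*Large scales, $R\ge R_0$.* Let $\Lambda\subset\mathfrak a$ be a cubic lattice with covering radius $\sigma/A$. For $\lambda\in\Lambda$ and $\gamma\in e^\lambda\Gamma e^{-\lambda}$, the cluster with center $(\gamma,\lambda)$ is
$$\big\{(U,a):\ \alpha_i(\lambda-a)\ge\sigma\text{ for all }i,\quad|\lambda-a|\le(\kappa+1)R,\quad d_\lambda(U,\gamma)\le c_0+1\big\}.$$
Property (a) follows from (2).

For (c), let $p=(U,a)$ and $q=(V,b)$, and take $\mu$ from Lemma 3. Let $\lambda\in\Lambda$ be nearest to $\mu+2\sigma\omega$. Then $\alpha_i(\lambda-\mu)\ge\sigma$ for all $i$, and $|\lambda-\mu|\le\varepsilon R/4$. Observation 2 gives $d_\lambda(U,V)\le e^{-\sigma}R\le1$. Choose $\gamma$ with $d_\lambda(U,\gamma)\le c_0$. Both points lie in the cluster of $z=(\gamma,\lambda)$, and by (2),
$$d(p,z)+d(z,q)\le\kappa\,d(p,q)+\varepsilon R/2+2c_0+1\le\kappa\,d(p,q)+\varepsilon R.$$

For (b), color $\Lambda$ so that points of equal color are at least $(2\kappa+3)R$ apart. The spacing of $\Lambda$ is proportional to $R$, so $O(1)$ colors suffice. Color $\Gamma$ so that points of equal color are more than $2c_0+3$ apart. As $(N,d_0)$ is homogeneous, each point of $\Gamma$ conflicts with $O(1)$ others, so again $O(1)$ colors suffice. A cluster receives the pair of colors of $\lambda$ and $e^{-\lambda}\gamma e^\lambda$.

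Let $p=(U,a)$ and $q=(V,b)$ lie in distinct clusters of equal color. If the centers have different heights, then $d(p,q)\ge|a-b|\ge R$. If both have height $\lambda$, then $d_\lambda(U,V)>1$. Suppose that $d(p,q)<\sigma/(2A)$. Then $\alpha_i(\lambda-a(t))\ge\sigma/2$ along the geodesic, and Observation 2 gives $d_\lambda(U,V)\le e^{-\sigma/2}R\le1$, a contradiction. So (b) holds with the constant $c=\sigma/(2AR)\le1$.

*Small scales, $R<R_0$.* Take a maximal $\varepsilon R/2$-separated set of centers, and let the clusters be the balls of radius $2R$ around them. All balls of radius $5R_0$ in $X$ are isometric, and bi-Lipschitz to a Euclidean ball. Hence each center has $O(1)$ centers within distance $5R$, and a greedy coloring gives (b). Property (a) is clear, and a center within $\varepsilon R/2$ of $p$ gives (c). ∎

### 3.1 Assembling the Trees from Clusters

We use the standard device of skipping scales (see, e.g., [5, 21]). Choose an integer $J$ such that $\xi=2^{-J}$ satisfies $16B\xi\le\min(\varepsilon,c)$. Consider the scales $R=2^i$ between the smallest distance in $S$ and twice its diameter. We build one tree for each color and each residue of $i$ modulo $J$.

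Start with each site as a rooted tree of its own, and process the scales of the residue class in increasing order. At scale $R$, consider every cluster of the given color that contains a site. Create a new root at its center, and join it to the roots of all trees that have a site in the cluster. After the last scale, join the remaining roots arbitrarily. Every edge has its true length, so no distance is underestimated.

The invariant is that, before scale $R$ is processed, every vertex has tree distance at most $2B\xi R$ from its root. Two sites of one tree are then at distance at most $4B\xi R<cR$. By (b), each tree is attached to at most one new root.

If $x$ is a site in the cluster of $z$, then the edge from the old root of $x$ to $z$ has length at most $d(x,z)+2B\xi R$. Thus
$$d_T(x,z)\le d(x,z)+4B\xi R .$$
By (a), every vertex is now within $BR+4B\xi R\le2BR$ of its root. This is the invariant for the next scale, $R/\xi$.

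For sites $x,y$, take the scale with $R/2<d(x,y)\le R$, and the color of the cluster from (c). In that tree,
$$d_T(x,y)\le\kappa\,d(x,y)+\varepsilon R+8B\xi R\le(\kappa+3\varepsilon)\,d(x,y).$$
Removing Steiner leaves and shortcutting Steiner vertices of degree two leaves $O(n)$ vertices per tree. After rescaling $\varepsilon$, we have shown the following.

**Theorem 5.** *Any $n$ points of $X$ have a tree cover with $O(1)$ trees and stretch $\kappa+\varepsilon$. Hence they have a Steiner $(\kappa+\varepsilon)$-spanner with $O(n)$ edges, and a hub labeling with this stretch and $O(\log n)$ hubs per site.*

## 4 A Matching Lower Bound for the Stretch

Let $r\ge2$. We place a dense graph in $X$ such that the edges served by any one hub form a forest.

Factors of $X$ embed isometrically. So we may assume that $X$ is irreducible with Coxeter number $h\ge3$, or that $h=2$ and $X$ is a product of two rank-one spaces. Put $\varphi=\pi/h$. In both cases $I_0,I_1$ are nonempty, and there is a positive vector $y$ with $My=(1-\cos\varphi)y$. For $h=2$ we take $y=(1,1)$.

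**The Coxeter plane.** We recall the construction from [25]. Let $y^j$ agree with $y$ on $I_j$ and vanish elsewhere, and put $u_j=[y^{1-j}]$. Then $u_j$ is dominant, and $\alpha_i(u_j)=0$ exactly for $i\in I_j$. The eigenvector equation gives $My^j=y^j-\cos\varphi\cdot y^{1-j}$, that is,
$$\sum\nolimits_{i\in I_j}y_i\nu_i=u_{1-j}-\cos\varphi\cdot u_j. \tag{3}$$
The left side is orthogonal to $u_j$, so $\langle u_0,u_1\rangle=\cos\varphi\,|u_j|^2$ for both $j$. Hence $u_0$ and $u_1$ have equal length and enclose the angle $\varphi$. For $h=2$, the equal length follows from the choice of $y$. Scale $y$ so that they are unit vectors.

Let $s_i$ be the reflection in the wall $\alpha_i=0$, and let $w_j=\prod_{i\in I_j}s_i$. By (3), $w_j$ acts on the plane spanned by $u_0,u_1$ as the reflection that fixes $u_j$. Let $\Sigma$ be the sector between $u_0$ and $u_1$. For an alternating product $w=w_{j_1}\cdots w_{j_{m-1}}$ with $m\le h$, the $m$ sectors
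$$\Sigma,\quad w_{j_1}\Sigma,\quad\dots,\quad w\Sigma$$
are consecutive.

An arc from the interior of the first sector to the interior of the last has angle less than $\pi$, so it crosses each wall at most once. It crosses $|I_{j_l}|$ walls at the $l$-th ray. The length of $w$ in the Weyl group is the number of walls crossed, so this expression of $w$ in the $s_i$ is reduced.

**The coset graph.** Write $X=G/K$, and let $P^-\subset G$ be the minimal parabolic subgroup opposite to $N$. In $\mathcal P_k$, it consists of lower triangular matrices. We use three standard facts about the Bruhat decomposition [7, 19].

1. For $b\in P^-$ and dominant $u$, the element $e^{Tu}be^{-Tu}$ stays bounded as $T\to\infty$.
2. For nonzero $E\in\mathfrak g_{\alpha_i}$, we have $\exp E\in P^-s_iP^-$.
3. If $ws_i$ is longer than $w$, then $P^-wP^-\cdot P^-s_iP^-=P^-ws_iP^-$.

Fix nonzero $E_i\in\mathfrak g_{\alpha_i}$, and put $x_j(t)=\prod_{i\in I_j}\exp(tE_i)$. The factors commute, since the sum of two orthogonal simple roots is not a root. So $x_j$ is a one-parameter group. It commutes with $e^{Tu_j}$, and $x_j(t)\in P^-w_jP^-$ for $t\ne0$.

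Let $\Delta\subset N$ be generated by $x_0(1)$ and $x_1(1)$. The *coset graph* has the cosets $g\,x_j(\mathbb Z)$, $g\in\Delta$, as its vertices of type $j$. Each $g\in\Delta$ is an edge that joins its two cosets. For a large parameter $T$, we place a vertex of type $j$ at the point $ge^{-Tu_j}\cdot o$, where $g$ is a fixed representative of the coset. Distinct vertices receive distinct points.

**Lemma 6.** *Fix a non-backtracking walk with $m$ edges, $1\le m\le h$. As $T\to\infty$, its endpoints are at distance $2T\sin(m\varphi/2)+O(1)$.*

*Proof.* Let the edges be $g_1,\dots,g_m$, and let the endpoints have types $j$ and $j'$. Changing the representative of a coset moves its point by $O(1)$, because $x_j$ commutes with $e^{Tu_j}$. So we may use $g_1$ and $g_m$ as representatives.

We have $g_{l+1}=g_lx_{j_l}(t_l)$ with $t_l\neq0$, and the sequence $j,j_1,\dots,j_{m-1},j'$ alternates. By facts 2 and 3, $g_1^{-1}g_m=b\,\bar w\,b'$, where $b,b'\in P^-$ and $\bar w\in K$ represents $w=w_{j_1}\cdots w_{j_{m-1}}$. By fact 1, the distance is
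$$d\big(b^{-1}e^{-Tu_j}o,\ \bar wb'e^{-Tu_{j'}}o\big)=d\big(e^{-Tu_j}o,\ \bar we^{-Tu_{j'}}o\big)+O(1)=T\,|u_j-wu_{j'}|+O(1).$$
The unit vectors $u_j$ and $wu_{j'}$ span the two outer rays of $m$ consecutive sectors, so their angle is $m\varphi$. ∎

In particular, edges have length $2T/\kappa+O(1)$, and walks with $h$ edges span the distance $2T+O(1)$.

**Lemma 7.** *There is a constant $\beta>0$ such that, for all large $n$, the coset graph has a subgraph with at most $n$ vertices and $\Omega(n^{1+\beta})$ edges.*

*Proof.* Let $\Delta_m$ consist of the elements of word length at most $m$. Since $\Delta$ is nilpotent, $|\Delta_m|=\Theta(m^D)$ for an integer $D$ [6]. We have $D\ge2$, because the products $x_0(s)x_1(t)$ are pairwise distinct.

Take the edges in $\Delta_m$. Each of their endpoints is a coset with at least $m$ elements in $\Delta_{2m}$, and cosets of one type are disjoint. So there are at most $2|\Delta_{2m}|/m=O(m^{D-1})$ vertices, and $\beta=1/(D-1)$ works. ∎

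**Theorem 8.** *Let $r\ge2$ and $t<\kappa$. There are sets of $n$ points in $X$ for which every hub labeling with stretch $t$ has total size $\Omega(n^{1+\beta})$. Hence every tree cover with stretch $t$ has $\Omega(n^\beta/\log n)$ trees.*

*Proof.* Fix the subgraph from Lemma 7, and add arbitrary points to reach $n$. The subgraph has finitely many walks with at most $h$ edges, so the error in Lemma 6 is bounded uniformly as $T\to\infty$.

Assign each edge to a hub that realizes its estimate. Suppose that the edges of a hub $z$ contain a cycle $v_1,\dots,v_m$, with indices taken modulo $m$. Summing over its edges gives
$$2\sum\nolimits_i\tilde d(v_i,z)\le m\,\big(2Tt/\kappa+O(1)\big).$$
Walking around the cycle never backtracks, so $\tilde d(v_i,z)+\tilde d(v_{i+h},z)\ge d(v_i,v_{i+h})=2T-O(1)$. Summing these inequalities gives
$$2\sum\nolimits_i\tilde d(v_i,z)\ge m\,\big(2T-O(1)\big).$$
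For large $T$, this contradicts $t<\kappa$.

So the edges of each hub form a forest, and their number is at most the number of sites that store the hub. Summing over all hubs proves the first claim. The second follows by centroid decomposition. ∎

The same graph limits hashing schemes for near-neighbor search.

**Corollary 9 (Bucket schemes).** *Let $r\ge2$. Suppose that, for every $R$, each point of $X$ has $O(1)$ site buckets and $O(1)$ query buckets. Suppose that a site and a query share a bucket if their distance is at most $R$, and share none if it exceeds $tR$. Then $t\ge\kappa$ if $h$ is odd, and $t\ge\kappa\cos(\pi/2h)$ if $h$ is even.*

*Proof.* Use the vertices of type $0$ as sites and those of type $1$ as queries. Let $R$ be the largest edge length, and assign each edge to a shared bucket. For large $n$, Lemma 7 forces a cycle among the edges of some bucket.

Let $m$ be the largest odd number with $m\le h$. Walking $m$ steps on the cycle leads from a site to a query of this bucket. Lemma 6 with $T\to\infty$ gives $t\ge\kappa\sin(m\varphi/2)$. ∎

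### 4.1 Steiner Spanners with Any Number of Hops

The next lemma adapts Nechiporuk's argument for rectifier networks [23] to approximate distances.

**Lemma 10.** *Let $E$ be the edge set of a bipartite graph on $n$ sites, with $d(x,y)\le L$ for all $(x,y)\in E$. Let $t<t'$ be constants. Suppose that any two disjoint edges $(x,y),(x',y')$ satisfy*
$$\max\{d(x,y'),d(x',y)\}\ge t'L\qquad\text{or}\qquad\min\{d(x,x'),d(y,y')\}\ge t'L .$$
*Then every Steiner $t$-spanner has $\Omega(|E|)-n$ edges.*

*Proof.* Attach to each site a pendant copy by an edge of length zero. For each $(x,y)\in E$, fix a simple path of length at most $tL$ from the copy of $x$ to the copy of $y$. Let $\eta=(t'-t)L$. If the path reaches a vertex $z$ after length $s$, put $(x,y)$ into the *class* $(z,\lfloor s/\eta\rfloor)$. Each vertex has $O(1)$ classes.

Let $(x,y)$ and $(x',y')$ lie in one class. Switching paths at $z$ shows that $d(x,y')$ and $d(x',y)$ are less than $tL+\eta=t'L$. The two paths also show that $d(x,x')+d(y,y')\le2tL$. By assumption, the two edges are not disjoint. As the graph is bipartite, all members of a class share their first site, or all share their second site.

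Along the path of $(x,y)$, the members of the first class share $x$, and the members of the last class share $y$. So there are two consecutive classes where the former shares $x$ and the latter shares $y$. These two classes determine $(x,y)$. Hence each spanner edge, and each pendant edge, accounts for $O(1)$ members of $E$. ∎

To apply the lemma, we encode points and lines of the plane in $\mathcal P_3$. For a nonzero vector $p\in\mathbb Z^3$ and an integer $m$, put
$$S_p=\frac1m\Big(I+(m^3-1)\frac{pp^T}{p^Tp}\Big).$$
Its eigenvalues are $m^2,m^{-1},m^{-1}$.

**Lemma 11.** *Let $p,\ell\in\mathbb Z^3$ be nonzero with entries of absolute value at most $Z$. Let $m>(27Z^4)^{1/(2\varepsilon)}$ and $L=\sqrt6\log m$. Then $d(S_\ell^{-1},S_p)=L$ if $p^T\ell=0$, and $d(S_\ell^{-1},S_p)>(2-\varepsilon)L$ otherwise.*

*Proof.* If $p^T\ell=0$, then $S_\ell S_p$ has the eigenvalues $m,m,m^{-2}$.

Otherwise, the squared cosine of the angle between $p$ and $\ell$ is at least $1/(9Z^4)$. Since $S_p\succeq m^2pp^T/p^Tp$, and likewise for $\ell$, the trace of $S_\ell S_p$ is at least $m^4/(9Z^4)$. So its largest eigenvalue is at least $m^4/(27Z^4)$. The logarithms of the three eigenvalues sum to zero. Hence the distance is at least
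$$\sqrt{3/2}\,\log\frac{m^4}{27Z^4}=\Big(2-\frac{\log(27Z^4)}{2\log m}\Big)L>(2-\varepsilon)L.\qquad∎$$

**Theorem 12.** *Let $r\ge2$. In the worst case, Steiner $t$-spanners of $n$ points in $X$ have $\Omega(n^{4/3})$ edges in each of these cases:*

*(i) $t<\sqrt2$;*

*(ii) $t<2$, and $X=\mathcal P_k$ with $k\ge3$ or $X$ has a factor of type $A_2$.*

*In particular, $\kappa$ is the optimal stretch of near-linear Steiner spanners whenever $h\le3$.*

*Proof.* For (ii), the space $X$ contains a scaled, totally geodesic copy of the determinant-one matrices in $\mathcal P_3$. For $\mathcal P_k$, use block diagonal matrices. The spaces of type $A_2$ consist of positive Hermitian $3\times3$ matrices of determinant one over $\mathbb R$, $\mathbb C$, the quaternions or the octonions, and we use the real ones.

Take the integer points $(x,y)$ with $1\le x\le s$, $1\le y\le2s^2$, and the lines $y=ax+b$ with $1\le a\le s$, $1\le b\le s^2$. These $3s^3$ objects have $s^4$ incidences. Encode them by Lemma 11 in homogeneous coordinates, with $2-\varepsilon>t$. Two points lie on at most one common line, so Lemma 10 applies with $t'=2-\varepsilon$.

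For (i), we may assume that the root system is not $A_2$. It then contains two orthogonal roots whose sum and difference are not roots. Indeed, take two nonadjacent simple roots if they exist, two orthogonal longest roots in $B_2$ or $BC_2$, or any orthogonal pair in $G_2$. The corresponding subalgebras $\mathfrak{sl}_2(\mathbb R)$ commute, so $X$ contains a totally geodesic product of two hyperbolic planes.

In each plane, take $n/2$ points at distance $T$ from the origin, on distinct rays. Complete each of them by the origin of the other plane. Points of different groups are at distance $\sqrt2\,T$. Points of one group are at distance $2T-O(1)$ as $T\to\infty$. Lemma 10, applied to the complete bipartite graph with $t<t'<\sqrt2$, gives $\Omega(n^2)$ edges.

Finally, $h=2$ means $\kappa=\sqrt2$, and $h=3$ means that $\kappa=2$ and some factor has type $A_2$. ∎

## 5 Nearest Neighbors of Positive Definite Matrices

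Let $X=\mathcal P_k$. We use the real RAM with floor, exponential and logarithm, and with constant-time distance evaluations and dictionary operations. With search trees as dictionaries, all times grow by a factor $O(\log n)$.

### 5.1 Computing Hubs

**Lemma 13.** *Given $p\in\mathcal P_k$ and $R>0$, one can compute in $O(1)$ time a list $L_R(p)$ of $O(1)$ points within distance $BR$ of $p$, with the following property. If $d(p,q)\le R$, then some $z\in L_R(p)\cap L_R(q)$ has $d(p,z)+d(z,q)\le\kappa\,d(p,q)+\varepsilon R$.*

*Proof.* In Lemma 4, let $\Gamma$ be the group of integer unitriangular matrices. Given $W\in N$, integer row operations produce $\gamma\in\Gamma$ such that the entries of $\gamma^{-1}W$ above the diagonal lie in $[0,1)$. This defines $c_0$ and gives $d_0(W,\gamma)\le c_0$. All elements of $\Gamma$ within $c_0+1$ of $W$ lie in $\gamma\Phi$, where $\Phi$ is the fixed finite set of elements within $2c_0+1$ of the identity.

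Let $R\ge R_0$ and $p=(U,a)$. For each of the $O(1)$ points $\lambda\in\Lambda$ with $|\lambda-a|\le(\kappa+1)R$, apply this rounding to $W=e^{-\lambda}Ue^\lambda$. List those of the resulting centers that are within $BR$ of $p$. The list includes the centers of all clusters containing $p$, so Lemma 4(c) gives the claim.

Let $R<R_0$. For each $(V,b)\in L_{R_0}(p)$, put $g=Ve^b$ and apply the isometry $P\mapsto g^{-1}Pg^{-T}$. The image of $p$ is within $BR_0$ of $I$. On the ball of radius $(B+2)R_0$ around $I$, the metric is bi-Lipschitz to the Frobenius distance. So a grid of symmetric matrices with side length $\Theta(\varepsilon R)$ has a point within $\varepsilon R/2$ of the image, and $O(1)$ points within $2R$ of it. List the preimages of the latter.

If $d(p,q)\le R$, then $p$ and $q$ share an element of their lists at scale $R_0$. Its grid provides a common hub within $\varepsilon R/2$ of $p$. ∎

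The *table* of a set $Y$ at scale $R$ stores, for each hub $z$ listed by a site of $Y$, the site closest to $z$ among those listing it. A *lookup* for $q$ returns the site closest to $q$ among those stored for $L_R(q)$, if there is one. A table takes $O(|Y|)$ time and space, and a lookup takes $O(1)$ time.

A returned site is within $2BR$ of $q$. By the triangle inequality through the common hub,
$$\text{if } d(q,Y)\le R,\text{ the lookup returns a site within }\kappa\,d(q,Y)+\varepsilon R\text{ of }q. \tag{4}$$

### 5.2 Finding the Scale

It remains to avoid any dependence on the spread. We adapt the ring separators and coarse spanners of [15, 16], which here need no doubling assumption.

**Lemma 14.** *For a constant $C\ge1$, one can compute in $O(n\log n)$ expected time and $O(n\log n)$ space*

*(a) a structure that returns a $Cn$-approximate nearest neighbor in $O(\log n)$ time, and*

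*(b) a spanning tree $F$ of $S$ in which all edges on the path between $s$ and $s'$ have length at most $Cn\,d(s,s')$.*

*Proof.* We partition $S$ recursively. At a node with a set $Y$ of $m\ge2$ sites, pick a random pivot $x\in Y$. Let $\rho$ be the smallest radius for which the closed ball around $x$ contains more than $m/2$ sites of $Y$.

Cut $[\rho,2\rho]$ into $m$ equal intervals. One of them contains no distance $d(x,s)$, $s\in Y$, in its interior. Let $\rho'$ be its midpoint. Call a site *inner* if it is within $\rho'$ of $x$, and *outer* otherwise.

Put $R_1=\rho/(8Bm)$. Join two inner sites if they share a hub at scale $R_1$. All inner pairs within distance $R_1$ are joined, and each connected component has diameter at most $2BmR_1=\rho/4$. If a component has more than $m/2$ sites, pick a new pivot. Otherwise, the children of the node are the components and, if it is nonempty, the set of outer sites. The node stores the table of its inner sites at scale $R_2=R_1/(2B+1)$.

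Let $\rho^*$ be the minimum of $\rho$ over all pivots. With probability above $1/2$, the pivot lies in a fixed ball that attains $\rho^*$, and then $\rho\le2\rho^*$. A component with more than $m/2$ sites would then imply $\rho^*\le\rho/4\le\rho^*/2$, which is impossible. So a node takes $O(m)$ expected time, and the depth is $O(\log n)$.

(a) A query $q$ starts at the root and records each pivot it meets. If $d(q,x)>\rho'$, it proceeds to the outer child. Otherwise it performs a lookup and proceeds to the component of the returned site. It stops if no such child exists, or at a leaf, whose site it records. It returns the closest recorded site.

Let $s^*$ be a nearest neighbor. If the query reaches the leaf of $s^*$, we are done. Otherwise, consider the last visited node that contains $s^*$. There are three cases.

- If $d(q,x)>\rho'$, then $s^*$ is inner. So $d(q,s^*)\ge\rho/(2m)$, and $d(q,x)\le d(q,s^*)+2\rho$.
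- If $d(q,x)\le\rho'\le2\rho$ and $s^*$ is outer, then $d(q,s^*)\ge\rho/(2m)$.
- If $d(q,x)\le\rho'\le2\rho$ and $s^*$ is inner, then $d(q,s^*)>R_2$. Otherwise the lookup would return a site within $(2B+1)R_2=R_1$ of $s^*$, which lies in the component of $s^*$.

In each case, $d(q,x)=O(m)\cdot d(q,s^*)$.

(b) At each node, join the pivot to all other sites of the node. This graph has $O(n\log n)$ edges, and we let $F$ be its minimum spanning tree.

At the node that separates $s$ from $s'$, one of them is inner, and $d(s,s')\ge R_1$. So both are within $O(m)\cdot d(s,s')$ of the pivot. The claim follows, since a path in a minimum spanning tree minimizes the longest edge among all paths with the same endpoints. ∎

We now build the final tables. For each edge $e$ of $F$, insert both endpoints into the table of every scale $R=2^i$ with
$$|e|/(Cn)^2\le R\le4n|e|/\varepsilon .$$
This takes $O(n\log n)$ time and space.

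A query first obtains a site $p$ from Lemma 14(a). If $p\neq q$, it performs a lookup at each of the $O(\log n)$ scales $2^i$ between $d(q,p)/(Cn)$ and $4d(q,p)$. It returns the closest site seen, including $p$.

To prove correctness, let $s^*$ be a nearest neighbor, at distance $\delta>0$. Since $d(s^*,p)\le2Cn\delta$, all edges on the path in $F$ from $s^*$ to $p$ have length at most $2(Cn)^2\delta$. If all of them are shorter than $\varepsilon\delta/n$, then $d(q,p)\le(1+\varepsilon)\delta$.

Otherwise, let $e$ be the first edge of length at least $\varepsilon\delta/n$, and let $s$ be its first endpoint. Then $d(q,s)\le(1+\varepsilon)\delta$. Let $R$ be the power of two in $[2\delta,4\delta)$. By the two bounds on $|e|$, the table of scale $R$ contains $s$, and the query inspects this table. By (4), it finds a site within $\kappa(1+\varepsilon)\delta+4\varepsilon\delta$. Rescaling $\varepsilon$ gives the following.

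**Theorem 15.** *For any $n$ matrices in $\mathcal P_k$, one can build in $O(n\log n)$ expected time a structure of size $O(n\log n)$ that answers $(\kappa+\varepsilon)$-approximate nearest-neighbor queries in $O(\log n)$ time.*

### 5.3 Hardness Below Factor Two

Hopcroft's problem asks whether any of $n$ given points in the plane lies on any of $n$ given lines. The bound $O(n^{4/3})$ of Chan and Zheng [9] is conjectured to be optimal up to subpolynomial factors. Erickson [13] proved a matching lower bound for partitioning algorithms.

**Theorem 16.** *Let $k\ge3$. Suppose that $(2-\varepsilon)$-approximate nearest neighbors in $\mathcal P_k$ can be found with preprocessing time $T_0(n)$ and query time $T_1(n)$. Then Hopcroft's problem with integer coordinates of absolute value at most $Z$ can be solved in $O(T_0(n)+nT_1(n)+n)$ time. The reduction uses only rational numbers with $O(\log Z)$ bits.*

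*Proof.* Use homogeneous coordinates, and pad all matrices by an identity block. Store the matrices $S_p$ of the points, and query $S_\ell^{-1}$ for each line $\ell$. If $\ell$ contains a point, then by Lemma 11 every valid answer is a point on $\ell$. So it suffices to test each answer for incidence. ∎

We conclude with the case of diffusion tensors, where all thresholds coincide.

**Corollary 17.** *In $\mathcal P_3$, factor $2+\varepsilon$ is achieved by $O(1)$ trees, by Steiner spanners with $O(n)$ edges, and by an ANN structure with $O(n\log n)$ size and $O(\log n)$ query time.*

*Factor $2-\varepsilon$ requires $\Omega(n^{1/3})$ trees and $\Omega(n^{4/3})$ spanner edges. For any $\eta>0$, an ANN structure with this factor, preprocessing time $O(n^{4/3-\eta})$ and query time $O(n^{1/3-\eta})$ would improve the exponent of Hopcroft's problem on integer inputs.*

*Proof.* Combine Theorems 5, 12, 15 and 16. For the number of trees, note that $\tau$ trees, each reduced to $O(n)$ edges and glued at the sites, form a Steiner spanner with $O(\tau n)$ edges. ∎

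## A Related Work on Tree Covers, Curved Spaces, and Matrix Search

Covers by $O(1)$ trees with stretch $1+\varepsilon$ are known for Euclidean [2], doubling [5], planar [10] and constant-curvature metrics [18].

Krauthgamer and Lee [20] gave ANN structures and Steiner spanners for classes of locally doubling Gromov-hyperbolic spaces. Later work treats $\mathbb H^d$ with multiplicative [17, 18] and additive error [24], and further work on Gromov-hyperbolic spaces is announced in [4]. These constructions route distant pairs through a common ancestor. Our clusters extend that idea to heights in several dimensions, and we claim no novelty for stretch $1+\varepsilon$ in negative curvature.

The closest work in higher rank is by Lang and Schlichenmaier [21]. They prove that Euclidean buildings and homogeneous Hadamard manifolds have finite Nagata dimension, also by contracting toward infinity. This yields colored, separated covers at every scale, from which constant-factor approximations can be derived. It does not identify the best factor, which is the role of Lemmas 1 and 6. Our coset graphs are in the spirit of the algebraic high-girth graphs of Lazebnik and Ustimenko [22].

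For matrix search, Cherian et al. [11] replace the metric by a divergence and evaluate tree-based search empirically. The bounds for Bregman divergences in [1] depend on a structural parameter of the domain. Theorem 15 holds for arbitrary sites and queries in $\mathcal P_k$.
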